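\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\ini}{\mathrm{i}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\Ut}{U_{\mathrm{tr}}}
\DeclareMathOperator{\osc}{osc}

\title{\bf Worldlines in Relativistic Stochastic Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relativistic stochastic quantization associates a diffusion on space-time to a solution $\Phi$ of the Klein-Gordon equation. Its density $|\Phi|^2$ is not normalizable, and its energy-momentum relation has been imposed in expectation only. We show that every smooth solution on every Lorentzian manifold defines a measure on worldlines, and that these neither begin nor end inside space-time. For scattering states the measure is finite, and we determine where the worldlines begin and end, also in fields that create pairs. For a normalized massive state of positive frequency, it is a probability measure, and the asymptotic momentum is almost surely on-shell and obeys the Born rule, whichever Brownian metric is used. We also find the limits of this correspondence. A massive particle stays off-shell precisely where particle and antiparticle waves overlap. For a generic massless state, the direction of flight obeys the Born rule, but the energy does not.
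\end{abstract}

\section{Introduction}

Stochastic mechanics represents a quantum state by a diffusion process with density $|\Psi|^2$ \cite{Nelson}. In the non-relativistic theory, this representation rests on theorems. The process exists and avoids the nodes of the wave function \cite{Carlen84,Zheng}. For scattering states, its sample paths have a final momentum with the distribution predicted by quantum mechanics \cite{Shucker,Carlen85}, and they reproduce the quantum flux through distant surfaces \cite{PU}.

The relativistic theory is harder, as Minkowski space carries no Lorentz invariant Brownian motion \cite{Dudley,Hakim}. Guerra and Ruggiero \cite{GR} and Dohrn and Guerra \cite{DG} therefore let the particle diffuse in space-time, with a covariance given by an auxiliary positive definite \emph{Brownian metric}. Related processes were studied in Refs.~\cite{Serva,MS}. Kuipers \cite{K21} extended this approach to massive and massless scalar particles on Lorentzian manifolds, and obtained the Klein-Gordon equation from a stochastic action with an energy-momentum constraint. He later reformulated the theory with a complex noise \cite{K22,Kbook,K23}.

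This leaves three problems. First, the derivation assumes a probability density on space-time, but it produces the density $|\Phi|^2$, whose integral is infinite. Pavon \cite{Pavon} pointed out that the probabilistic picture is lost at this step. Normalized processes are known for a restricted class of states \cite{MV,Pavon}, or in the form of jump processes in a fixed frame \cite{DeAngelis}. Second, the drift is singular at the nodes of $\Phi$, and the non-relativistic existence theorems, which assume a probability density, do not apply. Third, the energy-momentum relation of Refs.~\cite{K21,K23} holds in expectation. It is argued there that faster-than-light motion is suppressed on large scales, but no statement about individual paths is proved.

In this paper, we solve these problems for the real diffusion of Ref.~\cite{K21}. The starting point is that $|\Phi|^2$ should be read as the expected amount of proper time spent per unit volume. Its integral diverges because the worldlines are infinitely long, while their total weight can be finite. We prove the following.
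\begin{enumerate}
\item On any Lorentzian manifold, the diffusion avoids the nodes, and its transient part defines a measure on inextendible worldlines. On globally hyperbolic space-times, the Klein-Gordon charge is the weight of the worldlines that run from past to future minus the weight of those that run backwards (Theorem~\ref{th:exist}).
\item Under a condition on the flux, the worldlines begin and end according to the negative and positive parts of the outgoing flux at infinity (Theorem~\ref{th:boundary}). This holds although the current need not be time-like.
\item For massive scattering states the asymptotic four-momentum exists almost surely, and we compute its value and its law (Theorem~\ref{th:massive}). For massless states we obtain the corresponding result for the direction and the energy (Theorem~\ref{th:massless}). These laws do not depend on the Brownian metric.
\end{enumerate}
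To our knowledge these are the first results of this kind for the space-time diffusions of relativistic stochastic quantization. Their non-relativistic predecessors are Refs.~\cite{Carlen84,Zheng,Shucker,Carlen85,PU}.

We use several tools from probability theory. Measures on paths modulo time translations go back to Hunt \cite{Hunt}, and we follow their construction from Kuznetsov measures \cite{Kuznetsov,Fitzsimmons,Getoor}. Our basic estimate uses the decomposition of Lyons and Zheng \cite{LZ}, which was applied to convergence along paths in Ref.~\cite{ALP}. Cutoff conditions similar to ours appear in recurrence criteria \cite{GT}, and the removal of oscillating terms by a corrector is familiar from homogenization \cite{KV}.

Section 2 contains the results for general space-times. Sections 3 and 4 treat massive and massless particles, and section 5 draws the consequences for off-shell motion. We set $\hbar=c=1$ and use the signature $(-+\dots+)$.

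\section{Worldlines on Lorentzian manifolds}

Let $(\M,g)$ be a $(d+1)$-dimensional Lorentzian manifold with volume element $dV$, and let $\Phi$ be a smooth solution of
\begin{equation}\label{eq:KG}
\big[(\nabla_\mu+iqA_\mu)(\nabla^\mu+iqA^\mu)-m^2-\mathfrak U\big]\Phi=0
\end{equation}
with $m\ge0$ and smooth real potentials $A$ and $\mathfrak U$. Ref.~\cite{K21} has $\mathfrak U=\mathcal R/6$. We take this equation as given, and define
\begin{equation}
\rho=|\Phi|^2,\qquad j^\mu=\mathrm{Im}\big[\bar\Phi(\nabla^\mu+iqA^\mu)\Phi\big],\qquad v^\mu=j^\mu/\rho .
\end{equation}
Then $\nabla\cdot j=0$, and the current velocity $v$ is defined on $U=\{\rho>0\}$.

Let $h^{\mu\nu}$ be any smooth positive definite tensor on $\M$. The choice made in Ref.~\cite{K21} is $h=g^{-1}+2\,n\otimes n$ for a unit time-like field $n$. We use the parameter $\lambda$, which is the proper time divided by $m$ if $m>0$, and an affine parameter if $m=0$. The background hypothesis then reads $d[[X^\mu,X^\nu]]=h^{\mu\nu}d\lambda$. A real diffusion with this quadratic variation, stationary density $\rho$ and current velocity $v$ has the forward and backward generators
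\begin{equation}
Lf=\frac1{2\rho}\nabla_\mu(\rho h^{\mu\nu}\p_\nu f)+v\cdot df,\qquad
\check Lf=\frac1{2\rho}\nabla_\mu(\rho h^{\mu\nu}\p_\nu f)-v\cdot df .
\end{equation}
These generate diffusions on $U$, up to the time at which they leave $U$. Each connected component of $U$ is recurrent or transient. In a recurrent component the particle returns forever to every open subset. We write $\Ut$ for the union of the transient components.

A \emph{worldline} is a continuous path $X:(\lambda_\ini,\lambda_\fin)\to\Ut$ that leaves every compact subset of $U$ at both ends, taken modulo translations of $\lambda$. In appendix~\ref{ap:measure}, we divide the stationary process by these translations. The result is a $\sigma$-finite measure $\W$ on worldlines. After its first entrance into a compact subset of $U$, a worldline is a diffusion with generator $L$, and the same holds for the reversed worldline and $\check L$. Moreover,
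\begin{equation}\label{eq:occ}
\W\Big[\int\varphi(X_\lambda)\,d\lambda\Big]=\int_{\Ut}\varphi\,\rho\,dV\qquad(\varphi\ge0).
\end{equation}

For a smooth one-form $\gamma$ and a smooth vector field $Y$ on $U$, we set
\begin{align}
\|\gamma\|^2&=\int h^{\mu\nu}\gamma_\mu\gamma_\nu\,\rho\,dV, &
B^\gamma&=\int\gamma\circ dX-\int v\cdot\gamma\,d\lambda,\\
\|Y\|^2&=\int h_{\mu\nu}Y^\mu Y^\nu\rho\,dV, &
C^Y&=\int\rho^{-1}\nabla\cdot(\rho Y)\,d\lambda .
\end{align}
Here $h_{\mu\nu}$ is the inverse of $h^{\mu\nu}$ and $\circ$ denotes the Stratonovich integral. The functionals on the right are defined through their increments over compact parameter intervals, and $\osc$ denotes the supremum of the absolute values of these increments. We call $f\in C^\infty(U)$ \emph{admissible} if $\|df\|<\infty$ and $\int|j\cdot df|\,dV<\infty$. The following lemma is proved in appendix~\ref{ap:measure}.

\begin{lemma}\label{lem:basic}
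Let $\|\gamma\|$ and $\|Y\|$ be finite.
\begin{enumerate}
\item[(a)] $B^\gamma$ and $C^Y$ converge at both ends of $\W$-almost every worldline, and
\[
\|\osc B^\gamma\|_{L^2(\W)}\le4\|\gamma\|,\qquad\|\osc C^Y\|_{L^2(\W)}\le8\|Y\| .
\]
\item[(b)] If the worldlines that meet the support of $\gamma$ have finite measure, the total increment of $B^\gamma$ has $\W$-integral zero.
\item[(c)] If $f$ is bounded and admissible, $j\cdot df$ has integral zero over each recurrent component.
\end{enumerate}
\end{lemma}

By (a) and eq.~\eqref{eq:occ}, every admissible function has finite limits at both ends of almost every worldline.

\begin{theorem}\label{th:exist}
For every smooth solution $\Phi$ and every Brownian metric $h$, the following hold.
\begin{enumerate}
\item[(a)] Almost every worldline leaves every compact subset of $\M$ at both ends. From any starting point in $U$, the diffusion almost surely does not reach a node.
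\item[(b)] The worldlines that meet a compact subset of $\M$ have finite measure. For smooth $\gamma$ with compact support in $\M$, $\W[\int\gamma\circ dX]=\int_{\Ut}j\cdot\gamma\,dV$.
\item[(c)] If there is a smooth proper function $f:\M\to[0,\infty)$ with $\|df\|<\infty$ and $\int(v\cdot df)^2\rho\,dV<\infty$, then $(\lambda_\ini,\lambda_\fin)=\R$ almost everywhere.
\item[(d)] If $\M$ is globally hyperbolic and $\Phi$ has space-like compact support, then the flux of $j$ through a Cauchy surface equals
\[
\W(\text{from past to future})-\W(\text{from future to past}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Locally on $\M$, both $|d\rho|$ and $|j|$ are bounded by a multiple of $|\Phi|$. Hence $\kappa$ and $\kappa\log\rho$ are admissible for every $\kappa\in C_c^\infty(\M)$. Choose a countable family of such $\kappa$ that contains, for every point and every neighbourhood of it, a function equal to one at the point and supported in the neighbourhood. Suppose that an end of a worldline has a cluster point $z\in\M$. Since all $\kappa(X)$ converge, $X$ converges to $z$. As the worldline leaves the compact subsets of $U$, we have $\rho(z)=0$. Then some $(\kappa\log\rho)(X)$ diverges, which happens only on a null set.

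It follows that the diffusion avoids the nodes from almost every starting point in $\Ut$. Its transition probabilities are absolutely continuous, so the Markov property extends this to every starting point. On a recurrent component it never leaves $U$.

(b) Let $\kappa\in C_c^\infty(\M)$ equal one on the compact set. On a worldline that meets the set, $\kappa(X)$ rises from $0$ to $1$, so $1\le\int|v\cdot d\kappa|\,d\lambda+\osc B^{d\kappa}$. The two terms lie in $L^1(\W)$ and $L^2(\W)$, so this event has finite measure. The identity follows from Lemma~\ref{lem:basic}(b) and eq.~\eqref{eq:occ}.

(c) At each end $f(X)\to\infty$, while $B^{df}$ converges. Thus $\int v\cdot df\,d\lambda$ diverges. Since $\int(v\cdot df)^2d\lambda<\infty$ almost everywhere, the Cauchy-Schwarz inequality excludes a finite parameter interval.

(d) Let $t:\M\to\R$ be a Cauchy temporal function \cite{BS}. It is proper on the support of $\Phi$, so $t(X)$ tends to $+\infty$ or $-\infty$ at each end. This defines future and past. Let $f$ be a smooth function of $t$ that is $0$ for $t\le0$ and $1$ for $t\ge1$. The flux is $\int j\cdot df\,dV$. The supports of $df$ and $\Phi$ have compact intersection, so (b) and Lemma~\ref{lem:basic}(c) show that this is the $\W$-integral of the total increment of $f(X)$.
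\end{proof}

Part (d) gives the indefinite charge a probabilistic meaning, in line with the picture of antiparticles due to Stueckelberg and Feynman \cite{Stueckelberg,Feynman}. It only determines a difference of two weights. To determine the weights themselves, we must exclude pairs of worldlines that run to the same place in opposite directions.

Let $\overline\M$ be a metrizable compactification with boundary $\p\M=\overline\M\setminus\M$. A \emph{test function} is an admissible function in $C(\overline\M)\cap C^\infty(\M)$. A \emph{cutoff sequence} consists of functions $\chi_k\in C_c^\infty(\M)$ with values in $[0,1]$, equal to one on any given compact set for large $k$, together with decompositions on $U$
\begin{equation}\label{eq:cutoff}
j\cdot d\chi_k=e_k+\nabla\cdot(\rho Y_k),\qquad\|d\chi_k\|\to0,\quad\|Y_k\|\to0,\quad\Lambda:=\liminf_k\int|e_k|\,dV<\infty .
\end{equation}

\begin{theorem}\label{th:boundary}
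Suppose that the test functions separate the points of $\overline\M$, and that a cutoff sequence exists. Then $\W$ is finite, and almost every worldline has an initial point $X_\ini$ and a final point $X_\fin$ in $\p\M$. Their distributions $\nu_\ini,\nu_\fin$ satisfy, for all test functions $f$,
\begin{align}
\nu_\fin(f)-\nu_\ini(f)&=\sigma(f):=\int j\cdot df\,dV,\label{eq:diff}\\
\nu_\fin(|f|)+\nu_\ini(|f|)&\le\liminf_k\int|f|\,|e_k|\,dV .\label{eq:sum}
\end{align}
In particular, $\sigma$ is a signed measure on $\p\M$. If $\Lambda\le|\sigma|(\p\M)$, then $\nu_\fin$ and $\nu_\ini$ are the positive and negative parts of $\sigma$.
\end{theorem}

\begin{proof}
The test functions form an algebra that contains the constants, so they are dense in $C(\overline\M)$. A countable dense family of them converges at both ends. Hence the end points exist, and they lie in $\p\M$ by Theorem~\ref{th:exist}(a).

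Put $f_k=(1-\chi_k)f$. Then $\|df_k\|\to0$ and
\[
j\cdot df_k=\tilde e_k-\nabla\cdot(\rho fY_k),\qquad
\tilde e_k=-fe_k+(1-\chi_k)\,j\cdot df+\rho\,Y_k\cdot df .
\]
The last two terms of $\tilde e_k$ tend to zero in $L^1(dV)$. Fix a compact set $K$ and take $k$ so large that $\chi_k=1$ on $K$. Along a worldline that meets $K$, the function $f_k$ goes from $f(X_\ini)$ to $0$ and then to $f(X_\fin)$. Therefore
\[
|f(X_\ini)|+|f(X_\fin)|\le\int\frac{|\tilde e_k|}{\rho}\,d\lambda+2\osc B^{df_k}+2\osc C^{fY_k}.
\]
We integrate over these worldlines, which have finite measure. By Lemma~\ref{lem:basic}(a), the last two terms drop out as $k\to\infty$. Using eq.~\eqref{eq:occ} and letting $K$ exhaust $\M$, we obtain eq.~\eqref{eq:sum}.

The choice $f=1$ gives $2\W[1]\le\Lambda$. Eq.~\eqref{eq:diff} now follows from Lemma~\ref{lem:basic}(b) and (c). By minimality of the Jordan decomposition, $\nu_\fin$ and $\nu_\ini$ dominate the positive and negative parts of $\sigma$. Their total masses add up to at most $\Lambda$, so they equal these parts if $\Lambda\le|\sigma|(\p\M)$.
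\end{proof}

\section{Massive scalar particles}

We now take $\M=\R^{1+d}$ with $d\ge2$ and coordinates $z=(t,x)$, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume that, for some $0<\epsilon<1$,
\begin{equation}\label{eq:decay}
|g^{\mu\nu}-\eta^{\mu\nu}|+|\p g^{\mu\nu}|+|A_\mu|\le C\langle x\rangle^{-\epsilon},
\end{equation}
that $|\det g|$ is bounded above and away from zero, and that $h$ and its inverse are bounded. Let $\|\Phi(t)\|_E^2=\int(|\Phi|^2+|\p\Phi|^2)\,dx$, where $\p$ comprises all $d+1$ derivatives. We call $\Phi$ a \emph{scattering state} with profile $\Phi_0$ if
\begin{equation}\label{eq:scat}
\sup_t\|\Phi(t)\|_E<\infty,\qquad\|(\Phi-\Phi_0)(t)\|_E=O(|t|^{-\epsilon})\quad(|t|\to\infty).
\end{equation}
For $m>0$, the profile is required to have the form
\begin{equation}\label{eq:profile}
\Phi_0=|t|^{-d/2}\,p^0(y)^{-1/2}\big[a_\pm(y)\,e^{-im\xi}+b_\pm(y)\,e^{im\xi}\big]\qquad(\pm t\ge1),
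\end{equation}
where
\[
y=\frac xt,\qquad\xi=t\sqrt{1-|y|^2},\qquad p(y)=\frac{m\,(1,y)}{\sqrt{1-|y|^2}} .
\]
The particle and antiparticle amplitudes $a_\pm,b_\pm$ are smooth on $\R^d$ and vanish for $|y|\ge1$. Appendix~\ref{ap:scat} shows that every solution with Schwartz data is of this type if the external fields have compact support in space-time, however strong they are.

We define $s_\pm=|a_\pm|^2-|b_\pm|^2$, and compactify $\M$ by adding one point for each ray from the origin. The rays through $(1,y)$ and $-(1,y)$ are called the future and past ray with velocity $y$.

\begin{theorem}\label{th:massive}
For a massive scattering state, $\W$ is finite and almost every worldline is defined for all $\lambda\in\R$. Its end points have the distributions
\begin{equation}\label{eq:laws}
\begin{array}{c|cc}
 & \text{past rays} & \text{future rays}\\ \hline
\nu_\ini & \max(s_-,0)\,dy & \max(-s_+,0)\,dy\\
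\nu_\fin & \max(-s_-,0)\,dy & \max(s_+,0)\,dy
\end{array}
\end{equation}
and there is no mass on other rays. Almost everywhere, at an end that converges to the ray through $\pm(1,y)$,
\begin{equation}\label{eq:momentum}
\lim\frac{X_\lambda}{\lambda}=\Pi_\pm(y):=\frac{|a_\pm(y)|^2-|b_\pm(y)|^2}{|a_\pm(y)|^2+|b_\pm(y)|^2}\;p(y).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: asymptotics of the current.} Let $\varrho=|\det g|^{1/2}\rho$, $J=|\det g|^{1/2}j$, $\rho_0=|\Phi_0|^2$ and $N=|t|^{-d}s_\pm(y)$ for $\pm t\ge1$. We claim that
\begin{equation}\label{eq:L1}
\int\Big(|\varrho-\rho_0|+|\p_t(\varrho-\rho_0)|+\Big|J-\frac zt\,N\Big|\Big)dx=O(|t|^{-\epsilon}).
\end{equation}
By eq.~\eqref{eq:scat} and the Cauchy-Schwarz inequality, we may replace $\Phi$ by $\Phi_0$. We may then replace $(g,A)$ by $(\eta,0)$, since $\int\langle x\rangle^{-\epsilon}(|\Phi_0|^2+|\p\Phi_0|^2)\,dx=O(|t|^{-\epsilon})$. Derivatives of the amplitudes gain a factor $|t|^{-1}$. Finally, $\p^\mu(-m\xi)=p^\mu$, and the cross terms between $a_\pm$ and $b_\pm$ cancel in the current. This leaves $|t|^{-d}s_\pm\,p/p^0=Nz/t$.

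\emph{Step 2: test functions and cutoffs.} This step uses only eqs.~\eqref{eq:decay}, \eqref{eq:scat} and \eqref{eq:L1}, and the facts that $N$ is supported in $|x|\le2|t|$ and that $\int|N|\,dx$ is bounded.

Let $f$ be smooth and homogeneous of degree zero outside a compact set. Then $|df|\le C\langle z\rangle^{-1}$, so $\|df\|^2\le C\int\langle t\rangle^{-2}dt<\infty$. Since $z\cdot df=0$ for large $z$, eq.~\eqref{eq:L1} gives $\int|J\cdot df|\,dx=O(|t|^{-1-\epsilon})$. Hence these $f$ are test functions, and they separate points. Theorem~\ref{th:exist}(c) applies with $f=\log\langle z\rangle$, because $\rho|v|^2\le C(|\Phi|^2+|\p\Phi|^2)$. Thus $\lambda$ ranges over all of $\R$.

Let $\ell(z)$ be positive, smooth and homogeneous of degree one for $z\neq0$, with $\ell=|t|$ for $|x|\le2|t|$. Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\chi_R=\chi(\ell/R)$ we have $|d\chi_R|\le C/R$ with support in $|t|\le CR$. Therefore $\|d\chi_R\|^2=O(R^{-1})$ and
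\begin{equation}\label{eq:flux}
J\cdot d\chi_R=N\,\p_t\big[\chi(|t|/R)\big]+O(R^{-\epsilon})\qquad\text{in }L^1(\R^{1+d}).
\end{equation}
So $\chi_R$ is a cutoff sequence with $Y_R=0$, and Theorem~\ref{th:boundary} applies. By current conservation,
\begin{equation}\label{eq:sigma}
\sigma(f)=\lim_{R\to\infty}\int\chi_R\,J\cdot df\,dz=-\lim_{R\to\infty}\int f\,J\cdot d\chi_R\,dz .
\end{equation}

\emph{Step 3: end points.} Eqs.~\eqref{eq:flux} and \eqref{eq:sigma} show that $\sigma=s_+dy$ on the future rays and $\sigma=-s_-dy$ on the past rays. They also give $\Lambda=\int(|s_+|+|s_-|)\,dy=|\sigma|(\p\M)$. This proves eq.~\eqref{eq:laws}.

\emph{Step 4: momentum.} We treat ends in the future and drop the subscript $+$. Ends in the past are treated in the same way. By eq.~\eqref{eq:laws}, almost every such end has $s(y)\ne0$. By a countable covering, it suffices to consider ends near which a fixed $\kappa\in C_c^\infty(\{s\neq0\})$ equals one. Let $\varphi(t)$ be smooth, zero for $t\le1$ and equal to $1/t$ for $t\ge2$. The definition of $\Pi$ gives
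\[
N-\Pi^0\rho_0=-2\,t^{-d}\,\frac{\Pi^0}{p^0}\,\mathrm{Re}\big(\bar ab\,e^{2im\xi}\big).
\]
On the support of $\kappa$, we have $\rho_0\ge t^{-d}(|a|-|b|)^2/p^0\ge c\,t^{-d}$. We can thus define $Y=Y^0\p_t$ by
\[
\rho_0Y^0=-\kappa(y)\,\varphi(t)\,t^{-d}\,\frac{\Pi^0}{(p^0)^2}\,\mathrm{Im}\big(\bar ab\,e^{2im\xi}\big).
\]
Both $Y^0$ and $\p_tY^0$ are $O(1/t)$, so $\|Y\|<\infty$. Using $\p_t(m\xi)=p^0$ and eq.~\eqref{eq:L1}, we find
\[
\int\big|\kappa\varphi\,(J^0-\Pi^0\varrho)-\p_t(\varrho Y^0)\big|\,dx=O(t^{-1-\epsilon}),
\]
which is integrable in $t$. By eq.~\eqref{eq:occ} and Lemma~\ref{lem:basic}(a), the integral $\int\kappa\varphi\,(v^0-\Pi^0)\,d\lambda$ converges at both ends. So does $B^{\varphi\,dt}$, since $\|\varphi\,dt\|<\infty$. Adding the two, we see that
\[
G_\lambda=\log X^0_\lambda-I_\lambda,\qquad I_\lambda=\int^\lambda\frac{\Pi^0}{X^0}\,d\lambda',
\]
has a finite limit $G$ at the end under consideration. Now $\frac{d}{d\lambda}e^{I_\lambda}=\Pi^0e^{-G_\lambda}$ tends to $\Pi^0(y)e^{-G}$. Hence $X^0_\lambda/\lambda=e^{G_\lambda}e^{I_\lambda}/\lambda\to\Pi^0(y)$. Together with $X_\lambda/X^0_\lambda\to(1,y)$, this gives eq.~\eqref{eq:momentum}.
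\end{proof}

\section{Massless scalar particles}

For $m=0$, we keep eqs.~\eqref{eq:decay} and \eqref{eq:scat} and the assumptions on $\det g$ and $h$, but the wave concentrates on the light cone. For $\pm t\ge1$, let $r=|x|$, $u=t\mp r$ and $\omega=\pm x/r$. The profile is now
\begin{equation}\label{eq:radiation}
\Phi_0=\vartheta(r/|t|)\,r^{-(d-1)/2}F_\pm(u,\omega),
\end{equation}
where $\vartheta\in C_c^\infty((\frac12,2))$ equals one near $1$. The radiation fields $F_\pm$ \cite{Friedlander} are smooth, and rapidly decreasing in $u$ with all their derivatives. We define
\begin{equation}
s_\pm=-\mathrm{Im}(\bar F_\pm\p_uF_\pm),\qquad S_\pm(\omega)=\int s_\pm\,du,\qquad
E_\pm(\omega)=\frac{S_\pm(\omega)}{\int|F_\pm|^2du},
\end{equation}
the last where the denominator is positive.

The flux $s_\pm$ can change sign with $u$, even for states of positive frequency. The cutoff sequence of section 3 therefore overestimates the number of worldlines. However, the particle diffuses in $u$ and averages out these changes of sign, unless nodes block its way. We say that $\Phi$ is \emph{unobstructed} if, for both signs and almost every $\omega$, the set $\{u:F_\pm(u,\omega)\ne0\}$ is an interval or empty. Appendix~\ref{ap:scat} shows that generic free states in $d=3$ are unobstructed.

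\begin{theorem}\label{th:massless}
For a massless scattering state, $\W$ is finite. Almost every worldline is defined for all $\lambda\in\R$, and converges to a null ray at both ends. If $\Phi$ is unobstructed, the end points are distributed as in eq.~\eqref{eq:laws} with $s_\pm\,dy$ replaced by $S_\pm\,d\omega$. Moreover, at an end that converges to the ray through $\pm(1,\omega)$,
\begin{equation}\label{eq:momentum0}
\frac{X_\lambda}{\lambda}\longrightarrow E_\pm(\omega)\,(1,\omega)\qquad\text{in }\W\text{-measure}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: null rays.} We have $\p^\mu u=-(1,\omega)$, $(1,\omega)=z/t+O(|u/t|)$ and $r^{1-d}dx=du\,d\omega$. The argument for eq.~\eqref{eq:L1} thus applies with $N=\vartheta^2r^{1-d}s_\pm$, and so does step 2 of the previous proof. Eqs.~\eqref{eq:sum} and \eqref{eq:flux} show that $\nu_\ini+\nu_\fin$ is bounded by the measure $(\int|s_\pm|\,du)\,d\omega$ on the null rays. Eq.~\eqref{eq:sigma} gives $\sigma=\pm S_\pm\,d\omega$. From now on $\Phi$ is unobstructed. We write the formulas for the future and drop the subscript $+$.

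\emph{Step 2: averaging over $u$.} Let $G(u,\omega)$ be continuous, rapidly decreasing in $u$, and zero outside $\Omega=\{F\ne0\}$. Put $[G]=\int|\int G\,du|\,d\omega$. Let $\varphi_R(t)$ be smooth functions supported in $[1,2R]$ with $\sup|\varphi_R|+\int|\varphi_R'|\,dt=O(R^{-1})$. We claim that for every $\delta>0$ there are vector fields $Y_R$ with $\|Y_R\|\to0$ and
\begin{equation}\label{eq:average}
\int\big|\varphi_R\,r^{1-d}G-\p_\mu(\varrho Y_R^\mu)\big|\,dz\le\big([G]+\delta\big)\int|\varphi_R|\,dt+o(1).
\end{equation}

By the Hahn-Banach theorem, the distance in $L^1(\Omega)$ from $G$ to $\{\p_uw:w\in C_c^\infty(\Omega)\}$ is the supremum of $\int G\beta$ over all $|\beta|\le1$ with $\p_u\beta=0$ in the sense of distributions on $\Omega$. On each product neighbourhood in $\Omega$, such a $\beta$ agrees almost everywhere with a function of $\omega$. As almost every slice of $\Omega$ at fixed $\omega$ is connected, this holds on all of $\Omega$. The distance is thus at most $[G]$, and we choose $w$ with $\|G-\p_uw\|_{L^1}\le[G]+\delta$.

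Set $Y_R=\varphi_R\,\vartheta\,(w/|F|^2)\,\p_t$. Then $\|Y_R\|^2=O(R^{-1})$. For $t$ larger than a constant, $\vartheta=1$ on the support of $w$, so that
\[
\p_t(\rho_0Y_R^0)=\varphi_R\,r^{1-d}\p_uw+\varphi_R'\,r^{1-d}w .
\]
The last term and the earlier times contribute $O(R^{-1})$ in $L^1$. By eq.~\eqref{eq:L1}, replacing $\rho_0$ by $\varrho$ costs $O(R^{-\epsilon})$. This proves eq.~\eqref{eq:average}.

\emph{Step 3: end points.} Apply eq.~\eqref{eq:average} to the right hand side of eq.~\eqref{eq:flux}, with $G=s$ and $\varphi_R=R^{-1}\chi'(t/R)$, and do the same in the past. Letting $\delta\to0$ along a diagonal sequence, we obtain a cutoff sequence with $\Lambda\le\int(|S_+|+|S_-|)\,d\omega=|\sigma|(\p\M)$. Theorem~\ref{th:boundary} gives the stated distributions.

\emph{Step 4: energy.} Almost every future end lies in the open set where $E$ is defined. Let $\kappa(\omega)$ be smooth with compact support in this set. We use step 2 with $G=\kappa\,(s-E|F|^2)$, for which $[G]=0$, and with $\varphi_R=R^{-1}[\chi(t/R)-\chi(t)]$ for $t\ge0$. By eq.~\eqref{eq:L1}, the density $\varphi_R\kappa\,(J^0-E\varrho)$ differs from $\varphi_Rr^{1-d}G$ by $o(1)$ in $L^1$. Since $\W$ is finite and $\delta$ is arbitrary, Lemma~\ref{lem:basic}(a) shows that
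\[
\osc\int\varphi_R\,\kappa\,(v^0-E)\,d\lambda\to0,\qquad\osc B^{\varphi_Rdt}\to0
\]
in measure.

Consider a final end with limit direction $\omega_*$, near which $\kappa=1$. Choose $\lambda_0$ such that $X^0>2$ and $\kappa=1$ from then on, and let $\lambda_R$ be the first later time at which $X^0=R$. As $\varphi_R=1/R$ on $[2,R]$, we obtain
\[
\frac1R\sup_{\lambda_0\le\lambda\le\lambda_R}\Big|X^0_\lambda-X^0_{\lambda_0}-\int_{\lambda_0}^\lambda E\,d\lambda'\Big|\to0\qquad\text{in measure}.
\]
Fix $c>0$, restrict to the event $|E(\omega_*)|<c/2$, and put $R=c\lambda$. If $\lambda_R\le\lambda$, the last formula gives $R\le R/2+o(R)$. Thus $\lambda_R>\lambda$ outside a set whose measure tends to zero, and the same formula gives $X^0_\lambda/\lambda\to E(\omega_*)$. Since $c$ and $\kappa$ are arbitrary, this proves eq.~\eqref{eq:momentum0} for final ends. Initial ends are treated by reversing $\lambda$.
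\end{proof}

\section{Off-Shell Motion}

We first specialize to a free particle in Minkowski space, in the state
\begin{equation}\label{eq:free}
\Phi=\frac1{(2\pi)^{d/2}}\int e^{i(\mathbf p\cdot x-p^0t)}\,\psi(\mathbf p)\,\frac{d\mathbf p}{\sqrt{p^0}},\qquad p^0=\sqrt{m^2+|\mathbf p|^2},\qquad\int|\psi|^2d\mathbf p=1,
\end{equation}
with Schwartz Cauchy data. The amplitudes are computed in appendix~\ref{ap:scat}. Inserting them into Theorems~\ref{th:massive} and \ref{th:massless} gives the following.

\begin{corollary}\label{cor:free}
Let $h$ be any Brownian metric that is bounded with bounded inverse.
\begin{enumerate}
\item[(a)] If $m>0$, then $\W$ is a probability measure. The limits $P_\pm=\lim_{\lambda\to\pm\infty}X_\lambda/\lambda$ exist and satisfy
\[
\eta_{\mu\nu}P_\pm^\mu P_\pm^\nu=-m^2,\qquad P^0_\pm>0
\]
almost surely. Each has the Born distribution $|\psi(\mathbf p)|^2d\mathbf p$.
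\item[(b)] If $m=0$, $d=3$ and $\Phi$ is unobstructed, then $\W$ is a probability measure. The limits $P_\pm$ exist in probability and are null. Their direction $\omega$ has the Born distribution, while their energy is the function
\begin{equation}\label{eq:harmonic}
E(\omega)=\frac{\int_0^\infty|\psi(k\omega)|^2k^2\,dk}{\int_0^\infty|\psi(k\omega)|^2k\,dk}
\end{equation}
of the direction.
\end{enumerate}
\end{corollary}

Part (a) replaces the energy-momentum relation in expectation of Ref.~\cite{K21} by a relation that holds on almost every path. It also implies that, almost surely, $X_{2\lambda}-X_\lambda$ is time-like for all sufficiently large $\lambda$.

Part (b) shows that the massless theory behaves differently. Eq.~\eqref{eq:harmonic} is the harmonic mean of the quantum mechanical energy at given direction. The law of $P_\pm$ is thus concentrated on a surface in momentum space, and never equals the Born distribution. The energy refers to the parametrization of the worldline, and cannot be read off from its shape in space-time. The direction can, and it is predicted correctly.

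For a general massive scattering state, eq.~\eqref{eq:momentum} gives
\begin{equation}
\eta_{\mu\nu}\Pi_\pm^\mu\Pi_\pm^\nu=-m^2\left(\frac{|a_\pm|^2-|b_\pm|^2}{|a_\pm|^2+|b_\pm|^2}\right)^2 .
\end{equation}
Almost every worldline is therefore asymptotically time-like. It is on-shell at both ends almost everywhere if and only if $a_\pm b_\pm=0$ wherever $s_\pm\ne0$. The reason is that particle and antiparticle waves with equal velocity never separate. A related effect for Bohmian trajectories of the Dirac equation is discussed in Ref.~\cite{KT}.

The same overlap governs pair processes. Suppose that $b_+=0$. By eq.~\eqref{eq:laws}, all worldlines then begin in the past, and those that turn around and return there have weight $\int\max(|b_-|^2-|a_-|^2,0)\,dy$. If $a_-b_-=0$, this is the full weight $\int|b_-|^2dy$ of the antiparticle wave, as in Feynman's description of annihilation \cite{Feynman}. Otherwise it is smaller. In the extreme case $s_\pm=0$, which includes all real solutions, $\W$ vanishes and the diffusion is recurrent.

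Finally, the distributions of the initial and of the final data do not depend on $h$, so they carry no trace of a preferred frame. We do not claim this for the path measure itself. For free states one can make the whole measure covariant by an idea from Bohmian mechanics \cite{DGNSZ}: take $h=\eta^{-1}+2\,n\otimes n$, with $n$ the unit vector along the total four-momentum of $\Phi$. Since $\W$ is built from $(\rho,j,h)$ alone, the map $\Phi\mapsto\W$ then commutes with orthochronous Poincar\'e transformations.

\section{Conclusion}

We have shown that the diffusion of relativistic stochastic quantization defines a measure on inextendible worldlines for every smooth Klein-Gordon solution. For scattering states this measure is finite, which removes the normalization problem, and its end points are determined by the asymptotic charge. Free massive particles of positive frequency satisfy the energy-momentum relation almost surely and obey the Born rule. Overlapping antiparticle waves and the energy of massless particles mark where this agreement with quantum mechanics stops.

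Our assumptions allow for stationary external fields, but we have verified the scattering property \eqref{eq:scat} only for fields of compact support in space-time. It also remains open whether eq.~\eqref{eq:momentum0} holds almost surely.

\appendix

\section{Construction of the worldline measure}\label{ap:measure}

Since $\nabla\cdot j=0$, the operators $L$ and $\check L$ are formally adjoint with respect to $\rho\,dV$. Their Dirichlet semigroups on smooth relatively compact domains are adjoint as well. By exhaustion of $U$, the same holds for the semigroups $P_\lambda$ and $\check P_\lambda$ of the minimal diffusions. In particular, $\rho\,dV$ is excessive. We use two standard results.
\begin{itemize}
\item On each component of $U$, one of two alternatives holds \cite{Azencott,Pinsky}. Either the diffusion lives forever and spends an infinite time in every open subset, or it spends a finite expected time in every compact subset and almost surely leaves it for good. By duality, the alternative is the same for $L$ and $\check L$.
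\item There is a unique $\sigma$-finite measure $\Q$ on continuous paths in $U$ with a random life interval, whose finite-dimensional distributions on paths alive at $\lambda_1<\dots<\lambda_k$ are
\[
\rho\,dV(z_1)\,P_{\lambda_2-\lambda_1}(z_1,dz_2)\cdots P_{\lambda_k-\lambda_{k-1}}(z_{k-1},dz_k).
\]
It is translation invariant, and strongly Markov at stopping times inside the life interval \cite{Kuznetsov,Getoor}.
\end{itemize}
By uniqueness and duality, the reflection $\lambda\to-\lambda$ maps $\Q$ to the corresponding measure for $\check L$. We restrict $\Q$ to paths in $\Ut$. These leave every compact subset of $U$ at both ends.

Call a random time covariant if it is translated along with the path. The first entrance time $T_K$ into a compact set $K\subset U$ is covariant, and it lies inside the life interval on paths that meet $K$. Using the first set of a fixed compact exhaustion that the path meets, we get a covariant time $T$ that is finite almost everywhere. For $Z\geq0$ invariant under translations, we define
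\begin{equation}
\W[Z]=\Q[Z;\,0<T\le1].
\end{equation}
If $T'$ is another covariant time that is finite on $\{Z>0\}$, then
\[
\W[Z]=\sum_{k\in\mathbb Z}\Q[Z;\,0<T\le1,\,k<T'\le k+1]=\sum_{k\in\mathbb Z}\Q[Z;\,-k<T\le1-k,\,0<T'\le1],
\]
which equals $\Q[Z;\,0<T'\le1]$. This computation needs only almost sure invariance under integer translations. It shows that $\W$ does not depend on $T$ and is compatible with reflection. The choice $T'=T_K$ gives the Markov property stated in section 2. Eq.~\eqref{eq:occ} follows from
\[
\int\Q[\varphi(X_\lambda);\,0<T\le1]\,d\lambda=\int\Q[\varphi(X_0);\,-\lambda<T\le1-\lambda]\,d\lambda=\Q[\varphi(X_0)],
\]
and a strictly positive integrable $\varphi$ shows that $\W$ is $\sigma$-finite on invariant sets.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The Stratonovich integral is a limit of symmetric Riemann sums over dyadic partitions. It is thus invariant under integer translations and changes sign under reflection. For a one-form $\beta$, define
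\[
M^\beta=B^\beta-C^{h\beta/2},\qquad\check M^\beta=-B^\beta-C^{h\beta/2}.
\]
By It\^o's formula, $M^\beta$ is a local martingale for the forward process and $\check M^\beta$ is one for the reversed process. Both have quadratic variation $\int h(\beta,\beta)\,d\lambda$.

(a) If $\beta$ has compact support $K\subset U$, then $M^\beta$ is constant before $T_K$. The strong Markov property at $T_K$, Doob's inequality and eq.~\eqref{eq:occ} give
\begin{equation}\label{eq:Doob}
\W\big[(\osc M^\beta)^2\big]\le16\,\W\Big[\int h(\beta,\beta)\,d\lambda\Big]\le16\|\beta\|^2 .
\end{equation}
For general $\beta$, choose $\kappa_k\in C_c^\infty(U)$ with values in $[0,1]$, equal to one near any given compact subset of $U$ for large $k$. On a compact parameter interval, $M^{\kappa_k\beta}$ and $M^\beta$ eventually have the same increments. Fatou's lemma therefore extends eq.~\eqref{eq:Doob} to $\beta$.

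Furthermore, $M^{\kappa_k\beta}$ is constant near both ends, while $\osc M^{(1-\kappa_k)\beta}\to0$ in $L^2(\W)$. Hence $M^\beta$ converges at both ends. The same arguments apply to $\check M^\beta$. The claim follows from $B^\beta=\frac12(M^\beta-\check M^\beta)$ and $C^{h\beta/2}=-\frac12(M^\beta+\check M^\beta)$.

(b) The total increments of $M^{\kappa_k\gamma}$ vanish outside a fixed set of finite measure, and have integral zero by the strong Markov property. They converge in $L^2(\W)$, and hence in $L^1(\W)$, to the total increment of $M^\gamma$. The same holds for $\check M^\gamma$.

(c) On the given component, choose a smooth $w>0$ with $\int w\rho\,dV=1$. Replacing $(\rho,h,j)$ by $(w\rho,h/w,j)$ is a time change that leaves $\|df\|$ unchanged. By recurrence, the new forward and backward diffusions live forever. By duality, $w\rho\,dV$ is then an invariant probability measure. For the stationary process, $f(X_1)-f(X_0)$ has mean zero. It is the sum of $\int_0^1 j\cdot df/(w\rho)\,d\lambda$ and of two increments of square integrable martingales. Taking expectations gives the claim.
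\end{proof}

\section{Scattering states}\label{ap:scat}

Suppose that $g=\eta$, $A=0$ and $\mathfrak U=0$ outside a compact set, and that the surfaces of constant $t$ are space-like. A solution with Schwartz Cauchy data differs from a free one by a smooth function of space-like compact support. For $\pm t$ large, it thus coincides with a free solution with Schwartz data. It remains to check eq.~\eqref{eq:scat} for such free solutions.

For $m>0$ we use the stationary phase expansion of Ref.~\cite[Section 7.2]{Hormander}. It states that, up to a Schwartz function on space-time, the two frequency parts are $e^{\mp im\xi}$ times classical symbols of order $-d/2$ supported in the double light cone. Such symbols vanish to infinite order at $|y|=1$. Keeping their leading terms gives eq.~\eqref{eq:profile} with an error $O(|t|^{-1})$ in the energy norm. For the state \eqref{eq:free}, we have $b_\pm=0$ and $|a_\pm|^2=|\psi|^2/|\det(\p y/\p\mathbf p)|$ at $y=\mathbf p/p^0$. Hence $s_\pm\,dy=|\psi|^2d\mathbf p$.

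For $m=0$ and $d=3$, let $\hat f_0,\hat f_1$ be the Fourier transforms of the Cauchy data. In polar coordinates, the solution reads
\[
\Phi=\int_{S^2}\p_uH(t-\theta\cdot x,\theta)\,d\theta,\qquad
H(u,\theta)=\frac1{2(2\pi)^{3/2}}\int_\R e^{-iku}\big[ik\hat f_0(k\theta)-\hat f_1(k\theta)\big]dk ,
\]
and $H$ is a Schwartz function of $u$. For $r\le|t|/2$, this shows that $\Phi$ decreases rapidly in $t$. For larger $r$, we average over the azimuth around $x$ and integrate by parts in $\theta\cdot x/r$. This gives
\[
\Phi=\frac{2\pi}r\big[H(t+r,-x/r)-H(t-r,x/r)\big]+O(r^{-2}).
\]
The same formula applies to the first derivatives of $\Phi$. Thus eqs.~\eqref{eq:scat} and \eqref{eq:radiation} hold with $\epsilon=\frac12$ and $F_\pm=\mp2\pi H$. For the state \eqref{eq:free},
\[
F_\pm=\mp\frac{i}{\sqrt{2\pi}}\int_0^\infty e^{-iku}\,\psi(k\omega)\,k^{1/2}dk ,
\]
and Plancherel's theorem gives $S_\pm=\int|\psi(k\omega)|^2k^2dk$ and eq.~\eqref{eq:harmonic}.

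Finally, $H_1(u)=\exp(-\sqrt{1+iu}\,)$ is a nowhere vanishing Schwartz function of positive frequency. It defines a spherically symmetric solution $\Phi_1$ with Schwartz data. By Sard's theorem, for any $H$ and almost every $c\in\mathbb C$, the number $-c$ is a regular value of $H/H_1$. The zeros of $H+cH_1$ then form a one-dimensional submanifold of $\R\times S^2$, whose projection to $S^2$ has measure zero. Hence $\Phi+c\,\Phi_1$ is unobstructed for almost every $c$.

\end{document}
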